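\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\iso}{\cong}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\co}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\T}{\mathbf T}
\newcommand{\Ta}{\mathrm{Ta}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Sel}{\mathrm{Sel}_{\mathrm{Gr}}}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Hida families and the classical Gross--Zagier formula]
{Central derivatives in Hida families and the classical Gross--Zagier formula}
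\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard showed that in a Hida family of sign $-1$, analytic rank one at a single generic weight two point implies analytic rank one at almost every weight two point, and implies that the Selmer group of the family has rank one. We give a simpler proof. It needs no Gross--Zagier formula for forms with nebentype, only the original formula on $X_0(N)$ and the sum of translates by which one twists a modular form.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $M$ be a positive integer, let $p$ be a prime not dividing $6M\phi(M)$, and regard $\Q^\alg$ as a subfield of both $\C$ and $\Q_p^\alg$. Let $g$ be a normalized cuspidal eigenform of weight at least two and level $Mp$, with nebentype a power of the Teichm\"uller character. Suppose that $g$ is ordinary at $p$ and new at $M$, and that its residual Galois representation is absolutely irreducible. Hida's theory places $g$ in a family with coefficients in a domain $R$. Each arithmetic prime $\fp\subset R$ of weight two gives an eigenform $g_\fp$. A choice of critical character $\theta$ supplies a square root $\theta_\fp$ of its nebentype, so the newform $f_\fp$ attached to $g_\fp\otimes\theta_\fp^{-1}$ has trivial nebentype.

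Greenberg \cite{greenberg} conjectured that almost all $f_\fp$ have the least analytic rank allowed by the sign of the family. For sign $-1$, Howard \cite{howard-central} proved that this holds as soon as one generic $f_\fp$ has analytic rank one, and that the Selmer group of the family then has rank one. We reprove his result, with no added hypothesis, as Theorem \ref{main}.

Howard's proof depends on two companion papers. One \cite{howard-hida} constructs the big Heegner point, and the other \cite{howard-GZ} extends the Gross--Zagier formula to forms with nebentype. Forms that are old at $p$ require a separate argument with Euler system relations, and the passage from one specialization to the family uses Nekov\'a\v{r}'s Selmer complexes \cite{nek}. The formula of \cite{howard-GZ} can now be replaced by the more general one of Yuan, Zhang and Zhang \cite{yzz}, and big Heegner classes exist in many other settings \cite{disegni,jlz,lv}. Vigni \cite{vigni} has obtained a higher weight analogue of Howard's theorem, conditional on conjectures about heights and Abel--Jacobi maps.

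Our starting point is that the auxiliary quadratic field $K$ may be chosen with $p$ split. The original formula of Gross and Zagier \cite{gz} then applies to every $f_\fp$, whatever power of $p$ divides its level. To connect the resulting Heegner points as $\fp$ varies, we apply to them the twisting operator
\[
(z)\longmapsto \sum_{u\in(\Z/p^t\Z)^\times}\theta(u)\,\Big(z+\frac{u}{p^t}\Big).
\]
The Kummer classes of these sums, divided by $U_p^t$, are compatible in $t$ and define one cocycle with values in $R^2$. A Gauss sum shows that, trivial zeros aside, this cocycle vanishes modulo $\fp$ exactly when the classical Heegner point of $f_\fp$ is torsion. A nonzero element of $R$ lies in only finitely many $\fp$, and the theorem follows.

Thus \cite{howard-GZ} drops out of the proof, as do the Selmer complexes and the Euler system relations. We work over $K^\ab$, so we need neither the Galois action on CM points nor any local property of the cocycle. Old and new forms are handled by one computation, which also allows the initial prime to be any weight two prime without a trivial zero. Besides Hida theory and \cite{gz}, the deep inputs are the nonvanishing theorem of Bump, Friedberg and Hoffstein and, for the Selmer group only, the theorem of Kolyvagin and Logachev.

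The plan of interpolating Kummer classes of CM points and then choosing $K$ by \cite{bfh} is Howard's, and our cocycle is a variant of his big Heegner point. The twisting operator is classical \cite[Proposition 3.64]{shimura}, and its compatibility in $t$ is the distribution relation familiar from modular symbols \cite{mtt}. For split $p$, translates of CM points by $u/p^t$ also occur in the construction of anticyclotomic $p$-adic $L$-functions \cite{brakocevic,ch}. Our contribution is to use this operator to reduce Howard's theorem to \cite{gz}.

Throughout, $\HH$ is the upper half plane, Galois cohomology is continuous, and ``almost all'' means all but finitely many. For an abelian variety $A$ we put $V_p(A)=\Ta_p(A)\otimes\Q$.

\section{The Hida family}
\label{sec:hida}

We keep the notation of \cite{howard-central} as far as possible. Let $F/\Q_p$ be a finite extension containing the coefficients of $g$. For $t\ge1$ let $X_t$ be the compact modular curve over $\Q$ of level $\Gamma_0(M)\cap\Gamma_1(p^t)$, and let $J_t$ be its Jacobian. The term \emph{Hecke operator} includes the $T_\ell$, the $U_\ell$ and the diamond operators. They act on divisors and on $J_t$ in such a way that pullback of differentials is the usual action on cusp forms. In particular, on $X_t$,
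\begin{equation}\label{hecke}
U_p(z)=\sum_{v=0}^{p-1}\Big(\frac{z+v}{p}\Big),
\qquad
\langle d\rangle(z)=(\gamma z)\quad\text{for }
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_0(Mp^t).
\end{equation}

Let $\Ta_p^\ord(J_t)$ be the ordinary part of $\Ta_p(J_t)\otimes_{\Z_p}\co_F$. Let $\mathfrak h^\ord$ be Hida's ordinary Hecke algebra for this tower, and let $R$ be its branch through $g$. Then $R$ is a complete local domain, finite and flat over $\Lambda=\co_F[[1+p\Z_p]]$. Write $\mathbf a(n)\in R$ for the image of the $n$-th Hecke operator, and $[d]\in R^\times$ for the image of $\langle d\rangle$, where $d\in\Z_p^\times$. The element $\mathbf a(p)$ is a unit. Let $I_t\subset R$ be the ideal generated by the $[d]-1$ with $d\in1+p^t\Z_p$, and put
\[
\T=\big(\varprojlim\Ta_p^\ord(J_t)\big)\otimes_{\mathfrak h^\ord}R .
\]

The set $\mathfrak P_2$ of \emph{weight two arithmetic primes} consists of the primes $\fp\subset R$ that contain some $I_t$ and do not contain $p$. The least such $t$ is denoted $t(\fp)$. The set $\mathfrak P_2$ is infinite. Its members have height one, so a nonzero element of $R$ lies in only finitely many of them. Put $F_\fp=R_\fp/\fp R_\fp$, and let a subscript $\fp$ on an element or character of $R$ denote its image in $F_\fp$. We use the following standard facts; see \cite{hida}, \cite[Th\'eor\`eme 7]{MT}, and the summaries in \cite{NP} and \cite[\S\S2.1, 2.4]{howard-hida}.

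\begin{itemize}
\item[(H1)] For $\fp\in\mathfrak P_2$ the ring $R_\fp$ is a discrete valuation ring, and $g_\fp=\sum a_\fp(n)q^n$ is an $M$-new weight two eigenform on $X_{t(\fp)}$ with nebentype $[\,\cdot\,]_\fp$.
\item[(H2)] The $G_\Q$-module $\T$ is free of rank two over $R$ and unramified outside $Mp$. The arithmetic Frobenius at $\ell\nmid Mp$ has characteristic polynomial $X^2-\mathbf a(\ell)X+[\ell]\ell$. The reduction of $\T$ modulo the maximal ideal is absolutely irreducible.
\item[(H3)] The natural map $\T/I_t\T\to\Ta_p^\ord(J_t)\otimes_{\mathfrak h^\ord}R$ is an isomorphism.
\item[(H4)] There is a $G_{\Q_p}$-equivariant exact sequence $0\to\T^+\to\T\to\T^-\to0$ with $\T^\pm$ free of rank one over $R$ and $\T^-$ unramified.
\end{itemize}

Fix a \emph{critical character}, that is, a character $\theta:\Z_p^\times\to R^\times$ with $\theta(d)^2=[d]$. Every element of $1+p^t\Z_p$ is a square in that group, so $\theta$ modulo $I_t$ is a character of $(\Z/p^t\Z)^\times$. Hence either $\theta_\fp$ is primitive of conductor $p^{t(\fp)}$, or $\theta_\fp=1$ and $t(\fp)=1$. With $\epsilon_\cyc$ the cyclotomic character, set
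\[
\Theta=\theta\circ\epsilon_\cyc,\qquad \T^\dagger=\T\otimes\Theta^{-1},\qquad
V_\fp=\T\otimes_RF_\fp,\qquad V_\fp^\dagger=\T^\dagger\otimes_RF_\fp .
\]

Let $E_\fp\subset F_\fp$ be the number field generated by the $a_\fp(n)$ and the values of $\theta_\fp$. Let $f_\fp$ be the newform whose $n$-th coefficient is $\theta_\fp(n)^{-1}a_\fp(n)$ for $p\nmid n$. It has coefficients in $E_\fp$, trivial nebentype, and level $Mp^m$ for some $m\ge0$. If $\theta_\fp=1$, then $g_\fp$ is either $f_\fp$ or the $p$-stabilization $f_\fp(z)-p\,a_\fp(p)^{-1}f_\fp(pz)$. In the latter case $a_\fp(p)$ has complex absolute value $\sqrt p$.

We say that $f_\fp$ has \emph{analytic rank one} if $L(s,f_\fp^\iota)$ has a simple zero at $s=1$ for one embedding $\iota:E_\fp\to\C$. The same is then true for every $\iota$, by \cite[Chapter V, Corollary 1.3]{gz}. (In \cite{howard-central} the symbol $f_\fp$ denotes the possibly imprimitive twist. This changes only an Euler factor at $p$ that is finite and nonzero at $s=1$.)

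\begin{Def}
A prime $\fp\in\mathfrak P_2$ is \emph{generic} if $\theta_\fp^2\ne1$, or if $\theta_\fp$ has order two and $g_\fp$ is new at $p$, or if $\theta_\fp=1$ and $g_\fp$ is old at $p$. It \emph{has a trivial zero} if $\theta_\fp=1$ and $a_\fp(p)=1$. We write $\Gen_2(\theta)$ for the set of generic primes and $\Omega_2(\theta)$ for the set of primes without a trivial zero.
\end{Def}

By the remarks above $\Gen_2(\theta)\subset\Omega_2(\theta)$. Both sets contain almost all of $\mathfrak P_2$, because $\theta_\fp^2=1$ forces $\fp$ to contain the nonzero ideal $I_1$.

We shall use the Eichler--Shimura construction with an enlarged coefficient field. Let $J$ be $J_t$ or $J_0(N)$. Let $h$ be a normalized weight two eigenform on the corresponding curve, whose eigenvalues $\lambda(T)$ lie in a number field $E$. Define $A_h$ to be the quotient of $J\otimes_\Z\co_E\iso J^{[E:\Q]}$ by the sum of the images of $T\otimes1-1\otimes\lambda(T)$, taken over all Hecke operators $T$. This is an abelian variety over $\Q$ with an action of $\co_E$, and $x\mapsto x\otimes1$ gives a homomorphism $\pi_h:J\to A_h$.

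The holomorphic differentials on $J\otimes\co_E$ form one copy of the space of cusp forms for each $\iota:E\to\C$. In that copy, the differentials coming from $A_h$ are the forms with eigenvalues $\iota\circ\lambda$, which are the multiples of $h^\iota$. So the differentials on $A_h$ have a basis $\{\omega_{h,\iota}\}_\iota$ with
\begin{equation}\label{differentials}
\pi_h^*\,\omega_{h,\iota}=h^\iota(z)\,dz,
\qquad
a^*\omega_{h,\iota}=\iota(a)\,\omega_{h,\iota}\quad(a\in\co_E).
\end{equation}
For $h=g_\fp$ and $h=f_\fp$ we always take $E=E_\fp$. Then
\begin{equation}\label{tate}
V_\fp\iso V_p(A_{g_\fp})\otimes_{E_\fp\otimes\Q_p}F_\fp .
\end{equation}
Indeed, by (H3) each side is the largest quotient of $\Ta_p(J_{t(\fp)})\otimes_{\Z_p}F_\fp$ on which the Hecke operators act by the eigenvalues of $g_\fp$.

\section{Results over a quadratic imaginary field}
\label{sec:K}

Let $K\subset\C$ be a quadratic imaginary field in which every prime dividing $2Mp$ splits. Choose ideals $\mathfrak M$ and $\mathfrak q$ with $\co_K/\mathfrak M\iso\Z/M\Z$ and $\co_K/\mathfrak q\iso\Z/p\Z$. For every $n\ge0$ we have the classical Heegner divisor
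\[
Y_n=\sum_{[\mathfrak a]\in\mathrm{Pic}(\co_K)}
\big(\C/\mathfrak a,\ (\mathfrak M\mathfrak q^n)^{-1}\mathfrak a/\mathfrak a\big)
\]
on $X_0(Mp^n)$. Its points are represented by elements of $\HH\cap K$. Let $y_n\in J_0(Mp^n)(K)$ be the class of $Y_n-\deg(Y_n)(\infty)$. For $0\le i\le n-m$ let $\beta_i:X_0(Mp^n)\to X_0(Mp^m)$ be the map $z\mapsto p^iz$. It fixes $\infty$ and sends the point indexed by $\mathfrak a$ to the point indexed by $\mathfrak q^{-i}\mathfrak a$. Therefore
\begin{equation}\label{degeneracy}
\beta_{i*}Y_n=Y_m,\qquad \beta_{i*}y_n=y_m .
\end{equation}

Put $L(s,f/K)=L(s,f)L(s,f\otimes\epsilon_K)$, where $\epsilon_K$ is the quadratic character of $K$. Suppose $f$ is a weight two newform on $\Gamma_0(Mp^m)$ with coefficients in $E$. By Gross and Zagier \cite[Chapter I, Theorem 6.3]{gz}, the function $L(s,f^\iota/K)$ vanishes at $s=1$, and its derivative there is a nonzero multiple of the N\'eron--Tate height of the $f^\iota$-component of $y_m$. That component is identified with the image of $\pi_f(y_m)$ in $A_f(K)\otimes_{\co_E,\iota}\C$. Hence, for every $\iota$,
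\begin{equation}\label{GZ}
\ord_{s=1}L(s,f^\iota/K)=1\iff \pi_f(y_m)\text{ has infinite order}.
\end{equation}
When these conditions hold we say that $f$ has \emph{analytic rank one over $K$}.

We need two elementary lemmas. In what follows, sums over $u$ run through $(\Z/p^t\Z)^\times$.

\begin{Lem}\label{twist}
Let $S$ be a commutative ring and $\chi:(\Z/p^t\Z)^\times\to S^\times$ a character. Let $\kappa$ be a function from $\HH$, or from $\HH\cap K$, to an $S$-module. Suppose that $\kappa(\gamma z)=\chi(d)^2\kappa(z)$ for all $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(Mp^t)$. Then $\sum_u\chi(u)\kappa(z+u/p^t)$ is invariant under $\Gamma_0(Mp^{2t})$.
\end{Lem}

\begin{proof}
Let $\gamma\in\Gamma_0(Mp^{2t})$ and $x=u/p^t$. Then $\gamma z+x=\gamma'(z+xd^2)$, where
\[
\gamma'=\begin{pmatrix}a+xc&b-xbcd-x^2cd^2\\ c&d-xcd^2\end{pmatrix}\in\Gamma_0(Mp^t).
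\]
The lower right entry is congruent to $d$ modulo $p^t$. So the term indexed by $u$ at $\gamma z$ equals the term indexed by $ud^2$ at $z$.
\end{proof}

\begin{Lem}\label{sigma}
There is a $\sigma_0\in\Gal(\Q^\alg/K^\ab)$ such that $\sigma_0-1$ is invertible on $\T$.
\end{Lem}

\begin{proof}
Let $\Delta$ be the image of $G_\Q$ in the residual representation of $\T$. As $K$ is ramified at a prime not dividing $Mp$, the group $G_K$ also has image $\Delta$. So the image of $\Gal(\Q^\alg/K^\ab)$ is the commutator subgroup $\Delta'\subset\mathrm{SL}_2$, which is nontrivial by absolute irreducibility. If every element of $\Delta'$ had $1$ as an eigenvalue, then $\Delta'$ would consist of unipotent elements and would be a $p$-group. Its fixed vectors would form a $\Delta$-stable line, contradicting (H2).
\end{proof}

Let $W$ be one of $\T$, $\T/I_t\T$ and $V_\fp$. The coboundary of $x\in W$ takes the value $(\sigma_0-1)x$ at $\sigma_0$. So every class in $H^1(K^\ab,W)$ contains exactly one cocycle vanishing at $\sigma_0$, which we call \emph{normalized}. Since $\T=\varprojlim\T/I_t\T$, passing to normalized cocycles shows that
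\begin{equation}\label{limit}
H^1(K^\ab,\T)=\varprojlim H^1(K^\ab,\T/I_t\T).
\end{equation}

We now construct a class in this group. Define a morphism $\xi_t:X_t\to J_t$ over $\Q$ by sending $z$ to the class of the degree zero divisor $(U_p-p)(z)$. It commutes with $U_p$, with the diamond operators and with the projections $X_{t+1}\to X_t$, and $\xi_t(\infty)=0$. By complex multiplication, each $z\in\HH\cap K$ defines a point of $X_t(K^\ab)$ \cite[Theorem 6.31]{shimura}. Using (H3), let
\[
\kappa_t(z)\in H^1(K^\ab,\T/I_t\T)
\]
be the image of the Kummer class of $\xi_t(z)$. Then $\kappa_{t+1}(z)$ reduces to $\kappa_t(z)$, and (\ref{hecke}) gives
\[
\kappa_t(\gamma z)=\theta(d)^2\kappa_t(z)\quad\big(\gamma\in\Gamma_0(Mp^t)\big),
\qquad
\sum_{v=0}^{p-1}\kappa_t\Big(\frac{z+v}{p}\Big)=\mathbf a(p)\,\kappa_t(z).
\]
By Lemma \ref{twist} the function
\[
Z_t(z)=\mathbf a(p)^{-t}\sum_u\theta(u)\,\kappa_t\Big(z+\frac u{p^t}\Big)
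\]
is invariant under $\Gamma_0(Mp^{2t})$, so it can be evaluated additively on the divisor $Y_{2t}$. Writing the units modulo $p^{t+1}$ as $u+p^tv$, we find that $Z_{t+1}(z)$ reduces modulo $I_t$ to
\[
\mathbf a(p)^{-t-1}\sum_u\theta(u)\sum_{v=0}^{p-1}\kappa_t\Big(\frac{pz+u/p^t+v}{p}\Big)=Z_t(pz).
\]
By (\ref{degeneracy}) the classes $Z_t(Y_{2t})$ are therefore compatible, and by (\ref{limit}) they define a class
\[
\fz\in H^1(K^\ab,\T).
\]
Let $\fz_\fp$ be its image in $H^1(K^\ab,V_\fp)$.

The same sum can be formed on an abelian variety. For $\fp\in\mathfrak P_2$, $t=t(\fp)$ and $z\in\HH$, put
\[
\mu(z)=\sum_u\theta_\fp(u)\cdot\pi_{g_\fp}\xi_t\Big(z+\frac u{p^t}\Big)\in A_{g_\fp}(\C).
\]
Lemma \ref{twist} shows that $\mu$ is invariant under $\Gamma_0(Mp^{2t})$, and we set $Q_\fp=\mu(Y_{2t})\in A_{g_\fp}(K^\ab)$.

\begin{Prop}\label{kummer}
For $\fp\in\mathfrak P_2$, the class $\fz_\fp$ is nonzero if and only if $Q_\fp$ has infinite order.
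\end{Prop}

\begin{proof}
Write $A=A_{g_\fp}$ and $E=E_\fp$. Choose a finite abelian extension $L/K$ with $Q_\fp\in A(L)$. By the Mordell--Weil theorem the Kummer map $A(L)\otimes\Q_p\to H^1(L,V_p(A))$ is injective. As $E\otimes\Q_p$ is a product of fields, it stays injective after tensoring with $F_\fp$ over that ring. With (\ref{tate}) this gives the first of two injections
\[
(A(L)\otimes\Q)\otimes_EF_\fp\hookrightarrow H^1(L,V_\fp)\hookrightarrow H^1(K^\ab,V_\fp).
\]
The second map is injective by inflation--restriction, since $\sigma_0$ fixes no nonzero vector of $V_\fp$. By construction the composite sends $Q_\fp$ to $a_\fp(p)^{t(\fp)}\fz_\fp$.
\end{proof}

The next proposition takes the place of the Gross--Zagier formula with nebentype.

\begin{Prop}\label{compare}
For $\fp\in\Omega_2(\theta)$, the point $Q_\fp$ has infinite order if and only if $f_\fp$ has analytic rank one over $K$.
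\end{Prop}

\begin{proof}
Write $f=f_\fp$, $E=E_\fp$, $t=t(\fp)$ and $\alpha=a_\fp(p)$. Let $Mp^m$ be the level of $f$, and fix $n\ge\max(2t,m+2)$. Each term of $\mu$ is a holomorphic map on some compact modular curve, and vanishes at $\infty$. So $\mu$ extends to $X_0(Mp^n)$ and induces a homomorphism of complex abelian varieties
\[
\mu:J_0(Mp^n)\to A_{g_\fp}.
\]
By (\ref{degeneracy}) it sends $y_n$ to $Q_\fp$. We compute its effect on differentials. Define $h\in E[[q]]$ by
\[
h=\sum_{p\nmid r}\theta_\fp(r)^{-1}a_\fp(r)q^r\ \text{ if }\theta_\fp\ne1,
\qquad
h=g_\fp(z)-p\alpha\,g_\fp(pz)\ \text{ if }\theta_\fp=1.
\]
For $\iota:E\to\C$ let $\tau_\iota=\sum_u\iota(\theta_\fp(u))e^{2\pi iu/p^t}$. Then (\ref{differentials}) gives
\begin{equation}\label{pullback}
\mu^*\omega_{g_\fp,\iota}
=(\iota(\alpha)-p)\sum_u\iota(\theta_\fp(u))\,g_\fp^\iota\Big(z+\frac u{p^t}\Big)dz
=(\iota(\alpha)-p)\,\tau_\iota\,h^\iota(z)\,dz .
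\end{equation}
If $\theta_\fp\neq1$, the second equality is the usual identity for Gauss sums of a primitive character. If $\theta_\fp=1$, then $t=1$, and it holds because $a_\fp(pr)=\alpha a_\fp(r)$ and $\sum_ue^{2\pi iru/p}$ equals $p-1$ or $-1$ according as $p\mid r$ or not. In both cases $\tau_\iota\ne0$. Also $\alpha\ne p$, since $\alpha$ is a $p$-adic unit.

Next, $h=\sum_{i=0}^2c_i\,p^if(p^iz)$, where the polynomial $P(X)=\sum c_iX^i\in E[X]$ is
\[
P(X)=\begin{cases}
1-bX/p+\delta X^2/p&\text{if }\theta_\fp\ne1,\\
1-\alpha X&\text{if }\theta_\fp=1\text{ and }g_\fp=f,\\
(1-\alpha X)(1-X/\alpha)&\text{if }\theta_\fp=1\text{ and }g_\fp\ne f.
\end{cases}
\]
The first line removes the Euler factor of $f$ at $p$: here $b$ is the $p$-th coefficient of $f$, and $\delta$ is $1$ if $m=0$ and $0$ otherwise. We have $P(1)\ne0$. In the first case this is because $|\iota(b)|\le2\sqrt p<p$, and in the other two because $\alpha\ne1$.

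Choose an integer $e>0$ with all $ec_i\in\co_E$, and define
\[
\nu=\sum_{i=0}^2ec_i\circ\pi_f\circ\beta_{i*}:J_0(Mp^n)\to A_f .
\]
Then $\nu^*\omega_{f,\iota}=e\,h^\iota(z)dz$. Comparing with (\ref{pullback}), we see that $\mu^*$ and $\nu^*$ have the same image. The kernels of $\mu$ and $\nu$ thus have the same Lie algebra, and hence the same identity component. It follows that $Q_\fp=\mu(y_n)$ is torsion if and only if $\nu(y_n)$ is torsion. By (\ref{degeneracy}),
\[
\nu(y_n)=eP(1)\cdot\pi_f(y_m).
\]
The nonzero element $eP(1)\in\co_E$ acts on $A_f$ as an isogeny, so (\ref{GZ}) completes the proof.
\end{proof}

\begin{Cor}\label{over K}
If $f_\fp$ has analytic rank one over $K$ for one $\fp\in\Omega_2(\theta)$, then it has analytic rank one over $K$ for almost all $\fp\in\mathfrak P_2$.
\end{Cor}

\begin{proof}
Identify $\T$ with $R^2$. Let $\mathcal I\subset R$ be the ideal generated by the coordinates of the values of the normalized cocycle in the class $\fz$. The image of this cocycle in $V_\fp$ is again normalized, so $\fz_\fp=0$ if and only if $\mathcal I\subset\fp$. By Propositions \ref{kummer} and \ref{compare}, for $\fp\in\Omega_2(\theta)$,
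\[
f_\fp\text{ has analytic rank one over }K\iff\mathcal I\not\subset\fp .
\]
If this holds for one $\fp$ then $\mathcal I\ne0$, and so it holds for almost all $\fp$.
\end{proof}

\section{Results over the rationals}
\label{sec:Q}

Put $\T^{\dagger,\pm}=\T^\pm\otimes\Theta^{-1}$ and $V_\fp^{\dagger,\pm}=\T^{\dagger,\pm}\otimes_RF_\fp$. Let $\mathfrak G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Mp\infty$. For $W=\T^\dagger$ or $V_\fp^\dagger$, the \emph{strict Greenberg Selmer group} $\Sel(\Q,W)$ consists of the classes that are unramified away from $p$ and have trivial image in $H^1(\Q_p,W^-)$. Equivalently, it is the kernel of
\begin{equation}\label{selmer map}
H^1(\mathfrak G,W)\to H^1(\Q_p,W^-)\oplus\bigoplus_{\ell\mid M}H^1(\Q_\ell^{\mathrm{unr}},W).
\end{equation}
Because we may discard finitely many primes, the following weak form of the well-known control theorems (compare \cite{NP}) is enough. We write $H^1_f$ for the groups of Bloch and Kato \cite{BK}.

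\begin{Lem}\label{control}
For almost all $\fp\in\mathfrak P_2$,
\[
\mathrm{rank}_R\,\Sel(\Q,\T^\dagger)=\dim_{F_\fp}\Big(H^1_f(\Q,V_p(A_{f_\fp}))\otimes_{E_\fp\otimes\Q_p}F_\fp\Big).
\]
\end{Lem}

\begin{proof}
Let $H^1(G,N)$ be any of the terms in (\ref{selmer map}) for $W=\T^\dagger$. The group $G$ has finite cohomology groups on finite $p$-primary modules. So each $H^i(G,N)$ is compact, and is finitely generated over $\Lambda$ by the topological Nakayama lemma, applied along a regular sequence generating the maximal ideal. If $\varpi\in R$ generates $\fp R_\fp$, then multiplication by $\varpi$ on $N$ gives, after localizing at $\fp$, an exact sequence
\[
0\to H^1(G,N)\otimes_RF_\fp\to H^1(G,N\otimes_RF_\fp)\to H^2(G,N)_\fp[\varpi]\to0 .
\]
Choose $r\ne0$ in $R$ so that all these $H^1(G,N)$ and $H^2(G,N)$, and the cokernel of (\ref{selmer map}), become free over $R[1/r]$. For $r\notin\fp$ the last term above vanishes, and the kernel of (\ref{selmer map}) commutes with $\otimes_RF_\fp$. Thus $\mathrm{rank}_R\,\Sel(\Q,\T^\dagger)=\dim\Sel(\Q,V_\fp^\dagger)$ for almost all $\fp$.

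Put $V=V_\fp^\dagger$. Comparing traces of Frobenius, using (H2), gives $V\iso V_p(A_{f_\fp})\otimes_{E_\fp\otimes\Q_p}F_\fp$. It remains to show that $\Sel(\Q,V)=H^1_f(\Q,V)$ when $\theta_\fp\ne1$. For every prime $\ell$ the torsion subgroup of $A_{f_\fp}(\Q_\ell)$ is finite, so $H^0(\Q_\ell,V)=0$. As $V\iso V^*(1)$, local duality and the Euler characteristic formula give $H^1(\Q_\ell,V)=0$ for $\ell\ne p$. So only the conditions at $p$ need to be compared.

Inertia at $p$ acts on $V^-$ by the nontrivial finite order character $\Theta_\fp^{-1}$, and on $V^+$ by $\epsilon_\cyc\Theta_\fp$. The formula $\dim H^1_f=\dim H^0+\dim D_{\mathrm{dR}}/\mathrm{Fil}^0$ of \cite[Corollary 3.8.4]{BK} shows that $H^1_f(\Q_p,V^-)=0$ and $\dim H^1_f(\Q_p,V)=1$. Hence the line $H^1_f(\Q_p,V)$ lies in the kernel of $H^1(\Q_p,V)\to H^1(\Q_p,V^-)$. That kernel is a quotient of $H^1(\Q_p,V^+)$, which has dimension one because $V^+$ is neither trivial nor cyclotomic. The two local conditions therefore agree.
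\end{proof}

As in \cite{howard-central}, let $-w=\pm1$ be the sign of the family. It is defined by the functional equation of the Mazur--Tate--Teitelbaum $p$-adic $L$-functions \cite[Proposition 2.3.6]{howard-hida}, which at the central character reads $\mathcal L(\theta_\fp,g_\fp)=-w\,\mathcal L(\theta_\fp,g_\fp)$. When $\theta_\fp\ne1$, the interpolation formula \cite[\S I.14]{mtt} expresses $\mathcal L(\theta_\fp,g_\fp)$ as a nonzero multiple of the algebraic part of $L(1,f_\fp^\iota)$, for a suitable $\iota$. Our only use of $w$ is the resulting implication
\begin{equation}\label{sign}
w=1\text{ and }\theta_\fp\ne1\implies L(1,f_\fp^\iota)=0\text{ for some }\iota .
\end{equation}

We quote two results about a weight two newform $f$ on $\Gamma_0(N)$, with coefficients in a number field $E\subset\C$, whose $L$-function has a simple zero at $s=1$.
\begin{itemize}
\item[(BFH)] Given a finite set of primes, there is a quadratic imaginary field $K$ in which they all split and for which $L(1,f\otimes\epsilon_K)\ne0$ \cite[p.~543, Theorem (ii)]{bfh}.
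\item[(KL)] The $E$-vector space $A_f(\Q)\otimes\Q$ has dimension one, and the Shafarevich--Tate group of $A_f$ is finite (Gross--Zagier and Kolyvagin--Logachev \cite{gz,KL}; see also \cite[Theorem A]{zhang}). Consequently $H^1_f(\Q,V_p(A_f))=A_f(\Q)\otimes\Q_p$ is free of rank one over $E\otimes\Q_p$.
\end{itemize}

Howard's theorem is the equivalence of (a) and (c) below, together with the last assertion.

\begin{Thm}\label{main}
If $w=1$, the following conditions are equivalent:
\begin{enumerate}
\item $f_\fp$ has analytic rank one for some $\fp\in\Gen_2(\theta)$;
\item $f_\fp$ has analytic rank one for some $\fp\in\Omega_2(\theta)$;
\item $f_\fp$ has analytic rank one for almost all $\fp\in\Gen_2(\theta)$.
\end{enumerate}
They imply that the $R$-module $\Sel(\Q,\T^\dagger)$ has rank one.
\end{Thm}

\begin{proof}
The set $\Gen_2(\theta)$ is infinite and contained in $\Omega_2(\theta)$, so (c)$\implies$(a)$\implies$(b). Suppose that (b) holds at the prime $\fp_0$. By (BFH) there is a field $K$, split at all primes dividing $2Mp$, over which $f_{\fp_0}$ has analytic rank one. By Corollary \ref{over K}, for almost all $\fp\in\mathfrak P_2$ and every $\iota$, the product
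\[
L(s,f_\fp^\iota)\,L(s,f_\fp^\iota\otimes\epsilon_K)
\]
has a simple zero at $s=1$. Almost all $\fp$ also satisfy $\theta_\fp\ne1$. For these, (\ref{sign}) gives an $\iota$ for which the zero belongs to the first factor. This proves (c).

Finally, under (c) we can choose a $\fp$ such that $f_\fp$ has analytic rank one and the equality of Lemma \ref{control} holds. By (KL) the right side of that equality is one.
\end{proof}

\end{document}
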